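\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Missing labels beyond the Racah algebra]{Missing labels beyond the Racah algebra have no algebraic formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Racah algebra, missing label problem, coupling coefficients, Bohr--Sommerfeld rules, periods}
\subjclass[2020]{17B35, 22E70, 33C80; 14D05, 81Q20}

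\begin{abstract}
The discrete realization of the higher rank Racah algebra rests on commuting operators that label the multiplicities in tensor products of $SU(2)$ and whose eigenvalues are polynomials in integer quantum numbers. We show that no such operators exist for $SU(3)$ or for any simple group of rank at least three, even if arbitrary algebraic functions of the quantum numbers are allowed. For $SU(3)\times SU(3)\supset SU(3)$ and for $SU(3)\supset SO(3)$ we prove that a Hermitian invariant in the enveloping algebra, of any order, whose eigenvalues are algebraic numbers of bounded degree is a polynomial in the Casimir operators. The obstruction is that no polynomial Hamiltonian on the classical phase space, a deformed $E_6$ singularity, has only algebraic action variables.
\end{abstract}

\maketitle

\section{Introduction}

The Racah polynomials are the recoupling coefficients of three representations of $\mathfrak{sl}_2$. For $n$ representations their role is taken over by the multivariate Racah polynomials of Tratnik \cite{Tr,GI}. The underlying structure is the higher rank Racah algebra $R(n)$ of \cite{DGVV}, generated by the intermediate Casimirs $C_A$, $A\subset[n]=\{1,\dots,n\}$. De Bie and van de Vijver \cite{DV} realized $R(n)$ by difference operators. Their construction starts from the labelling Abelian algebra $\langle C_{[2]},\dots,C_{[n-1]}\rangle$, whose generators have the eigenvalues
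\begin{equation}\label{kappa}
\Big(x_{m-1}+\frac{\beta_{m-1}+1}{2}\Big)\Big(x_{m-1}+\frac{\beta_{m-1}-1}{2}\Big),\qquad x_{m-1}\in\mathbb{N}.
\end{equation}
The integers $x_m$ form the grid on which the difference operators act, and they are the variables of the polynomials.

The algebra $R(n)$ is the centralizer of the diagonal $\mathfrak{sl}_2$ in $\U(\mathfrak{sl}_2)^{\otimes n}$ \cite{CGPV}, so it has an analogue for every compact group. Already for two representations of $SU(3)$, however, the Casimirs fail to distinguish equivalent components of the tensor product, and a further operator is needed. This is the \emph{missing label problem}. Its other classical instance is the chain $SU(3)\supset SO(3)$ \cite{BM,Ra,JMPW}. In both cases one knows label operators of orders three and four, and their eigenvalues are in general irrational. The centralizer for $SU(3)\times SU(3)\supset SU(3)$ is a quantized $E_6$ singularity \cite{ELOR,CPV1}, and its two label operators are studied in detail in \cite{CPV2}. Orthogonal bases can also be defined without a label operator \cite{BGL}.

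One is thus led to ask whether a better operator, possibly of very high order, has a spectrum given by a formula like \eqref{kappa}. This is what a theory along the lines of \cite{DV} would need for other groups. The question goes back to Racah's Istanbul lectures \cite{Ra}. For $SU(3)\supset SO(3)$ the non-existence of a label with rational eigenvalues is traditionally ascribed to him (see \cite{JMPW}). We know of no published proof for operators of arbitrary order, but we claim no priority for that special statement.

In the present paper we answer the question in a much stronger form. For both classical problems, every Hermitian label operator that is not a polynomial in the Casimirs has eigenvalues that are not algebraic of any bounded degree. This excludes rational formulas, formulas with radicals, and all other algebraic functions of the quantum numbers. We deduce that the tensor products of a simple group of rank at least three cannot be labelled by operators with such formulas, and likewise for two series of symmetric pairs. Non-Hermitian operators and the rank two groups $Spin(5)$ and $G_2$ are not treated.

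Our argument relies on two facts from the literature. The first is the validity of the Bohr--Sommerfeld rules to all orders \cite{Ch}. The second is the semisimplicity of the monodromy of a family of compact curves \cite{De}. The proof can then be outlined as follows. The symbol of a label operator is a polynomial Hamiltonian on a real form of a deformed $E_6$ singularity. We show that one of its action variables is a transcendental function of the energy. This is a relative of Newton's theorem on the areas of ovals \cite{AV}; monodromy was used for the related problem of isochronous Hamiltonians in \cite{Ga}. The Bohr--Sommerfeld rules place many eigenvalues extremely close to a deformation of this transcendental curve. An auxiliary polynomial, in the manner of \cite{BP,Wi}, then shows that they cannot all be algebraic of bounded degree.

The paper is organized as follows. Section \ref{prelim} introduces the centralizers, their symbols and the Bohr--Sommerfeld rules. In Section \ref{main} we state the main Theorem and its consequence in higher rank, and give two examples. Section \ref{classical} proves the transcendence of the action. In Section \ref{quantum} we pass to eigenvalues, first for $SU(3)$ and then in higher rank.

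\section{Preliminaries}\label{prelim}

\subsection{Centralizers and labels}
Let $H\subset G$ be compact connected Lie groups with complexified Lie algebras $\h\subset\g$. We write $V_\lambda$ for the irreducible representation of highest weight $\lambda$. The centralizer
\[
\mathcal{Z}(G,H):=\U(\g)^H
\]
acts on the \emph{multiplicity spaces} $\mathrm{Hom}_H(V_\nu,V_\lambda)$. It contains the algebra $\mathcal{C}(G,H)$ generated by the centres of $\U(\g)$ and $\U(\h)$, whose elements act on these spaces as scalars. We call them the polynomials in the Casimirs. The Racah algebra is $R(n)=\mathcal{Z}(SU(2)^n,SU(2))$.

An element of $\U(\g)$ is \emph{Hermitian} if it is fixed by the antilinear anti-involution that gives the adjoint in unitary representations. Its \emph{order} is its degree in the Poincar\'e--Birkhoff--Witt filtration, and its \emph{symbol} is its leading term, a polynomial on $\g^*$.

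\begin{definition}
A \emph{labelling set} is a set of commuting Hermitian elements of $\mathcal{Z}(G,H)$ whose joint eigenspaces in every multiplicity space are one-dimensional. An element has \emph{bounded spectral degree} if there is an integer $D$ such that all its eigenvalues, in all $V_\lambda$, are algebraic numbers of degree at most $D$ over $\mathbb{Q}$.
\end{definition}

If the eigenvalues of $X$ are obtained by evaluating finitely many algebraic functions, defined over $\Qb$, at rational quantum numbers, then $X$ has bounded spectral degree.

\begin{lemma}\label{height}
Let $X\in\U(\g)$ have order $d$ and fix $\lambda$. There is an integer $q\geq1$ such that, for every $k\geq 1$ and every algebraic eigenvalue $e$ of $X$ in $V_{k\lambda}$, the number $qe$ is an algebraic integer. All conjugates of $e$ are $O(k^d)$.
\end{lemma}
\begin{proof}
Choose a Chevalley basis of $[\g,\g]$ and a basis of the centre on which all weights are integral. These elements act by integer matrices in a suitable basis of $V_{k\lambda}$. The coefficients of $X$ in the corresponding basis of $\U(\g)$ generate a finitely generated $\Qb$-algebra, which has a $\Qb$-homomorphism to $\Qb$. Applying it to the coefficients gives an element $X^\flat$. If $e\in\Qb$ and $\det(e-X)=0$, then $\det(e-X^\flat)=0$. Take $q$ such that the coefficients of $qX^\flat$ are algebraic integers. The conjugates of $e$ are eigenvalues of the finitely many Galois conjugates of $X^\flat$. These have operator norm $O(k^d)$, since elements of $\g$ have norm $O(k)$.
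\end{proof}

\subsection{The basic pairs}
\begin{definition}
The pair $(G,H)$ is \emph{basic} if $([\g,\g],[\h,\h])$ is isomorphic to $(\mathfrak{sl}_3\oplus\mathfrak{sl}_3,\ \mathrm{diag}\,\mathfrak{sl}_3)$ or to $(\mathfrak{sl}_3,\mathfrak{so}_3)$.
\end{definition}

We allow centres for the sake of Section \ref{descent}. In both cases $[\h,\h]$ has zero centralizer in $[\g,\g]$, so the centre of $\h$ is central in $\g$. We may therefore assume that $H$ is semisimple.

In the first case a point of $\g^*$ consists of two traceless $3\times3$ matrices $A,B$ and some central coordinates. In the second case there is one matrix $A$, and we set $B:=-A^T$. The real points are those where the matrices are Hermitian and the central coordinates are real. The moment map of $H$ is a constant multiple of $A+B$. Let $\mathcal{P}$ be the polynomial ring generated by the central coordinates and the traces of the squares and cubes of $A$, $B$ and $A+B$. Each real homogeneous element of $\mathcal{P}$ is the symbol of a Hermitian element of $\mathcal{C}(G,H)$. Put
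\[
x:=\tr A^2B,\qquad y:=\tr\,[A,B]^2,\qquad z:=\tr\,[A,B]^3,
\]
and give $x,y,z$ the weights $3,4,6$. The following description is known (compare \cite{JMPW,CPV1}); we include the short verification.

\begin{lemma}\label{invariants}
The ring $\C[\g^*]^H$ is a free $\mathcal{P}$-module with basis $x^iy^j$, $x^iy^jz$ $(i,j\geq0)$. One has $z^2=F(x,y)$, where $F\in\mathcal{P}[x,y]$ has the form
\begin{equation}\label{E6}
F=ay^3+bx^4+\text{terms of weight less than }12,\qquad a,b\in\C\setminus\{0\}.
\end{equation}
The Poisson bracket $\{x,y\}$ is a constant multiple of $z$.
\end{lemma}
\begin{proof}
In the first case the statement on the basis is the description of the invariants of two $3\times 3$ matrices \cite{Te,ADS}. Transposing $A$ and $B$ fixes $\mathcal{P}$, $x$ and $y$ and changes the sign of $z$. Hence $z^2\in\mathcal{P}[x,y]$, and homogeneity gives the shape of $F$. To see that $ab\neq0$ we evaluate at two points where $A$, $B$ and $A+B$ are nilpotent. For $A=E_{12}+E_{23}$ and $B=E_{21}-E_{32}$ we find $x=0$ and $z\neq0$, so $a\neq0$. Next let $\zeta=e^{2\pi i/3}$ and take matrices with $P^3=Q^3=1$ and $QP=\zeta PQ$. They satisfy $(sP+tQ)^3=s^3+t^3$. For $A=P-Q$ and $B=\zeta P-\zeta^2Q$ the commutator is a non-zero multiple of $PQ$. Then $y=0$ and $z\neq0$, so $b\neq0$.

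In the second case the invariants are generated by traces of words in $A$ and $A^T$ \cite{Pr}, because $O(3)=\pm SO(3)$. They are thus restrictions of the previous invariants, and \eqref{E6} persists. Apart from the central coordinates, the invariant ring has dimension $8-3=5$. So the three Casimirs, $x$ and $y$ are algebraically independent. As $z$ is non-zero and odd under transposition, we obtain the stated basis.

Finally, transposition reverses the Poisson bracket. Hence $\{x,y\}$ is an odd invariant of degree $6$, and so a multiple of $z$.
\end{proof}

Giving the Casimirs numerical values, we obtain an irreducible surface
\[
S=\{z^2=F(x,y)\}\subset\C^3 .
\]
After rescaling it is an arbitrarily small deformation of the $E_6$ singularity, so its singular points are rational double points. The form
\[
\omega:=\frac{dx\wedge dy}{z}
\]
is regular on its smooth part.

\subsection{Bohr--Sommerfeld rules}
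Let $M$ be the coadjoint orbit through a dominant weight $\lambda$, with its prequantum line bundle $\mathcal{L}$. We identify $V_{k\lambda}$ with $H^0(M,\mathcal{L}^k)$ by the Borel--Weil theorem. If $X\in\U(\g)$ has order $d$, then $k^{-d}X$ is a Berezin--Toeplitz operator whose principal symbol is the restriction to $M$ of the symbol of $X$. For $d=1$ this is standard, and Toeplitz operators form an algebra \cite{BMS,Ch}. We use the following result of Charles \cite{Ch}.

\begin{proposition}\label{BS}
Let $\dim_\R M=2N$. Consider $N$ commuting self-adjoint Toeplitz operators with joint principal symbol $\sigma:M\to\R^N$. Let $\Lambda$ be a connected component of a fibre of $\sigma$ on which $d\sigma$ has rank $N$. Then there are action variables $\mathbf{a}=(a_1,\dots,a_N)$ near $\Lambda$, with $2\pi$-periodic flows, a neighbourhood $W$ of $\mathbf{a}(\Lambda)$, and smooth maps $\Phi(\cdot,k):W\to\R^N$ with the following properties.
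\begin{enumerate}[(i)]
\item There is an asymptotic expansion $\Phi(\cdot,k)\sim\Phi_0+k^{-1}\Phi_1+\cdots$ in $C^\infty(W)$, and $\sigma=\Phi_0\circ\mathbf{a}$.
\item For every $m\in\Z^N\cap kW$ there is a joint eigenvalue equal to $\Phi(m/k,k)+O(k^{-\infty})$, uniformly in $m$.
\end{enumerate}
\end{proposition}

This is the existence half of the Bohr--Sommerfeld rules. It comes from quasimodes concentrated on the tori near $\Lambda$, so other components of the fibre play no role. We do not need the converse half.

\section{The main Theorem}\label{main}

By Lemma \ref{invariants} a basic pair has one missing label, and there are infinitely many candidates for the label operator. None of them has an algebraic formula for its spectrum.

\begin{theorem}\label{MainTheorem}
Let $(G,H)$ be a basic pair. Let $X\in\mathcal{Z}(G,H)$ be Hermitian and not in $\mathcal{C}(G,H)$. Then the following holds for all dominant weights $\lambda$ outside a proper algebraic subset of the weight space. For every $D$ there is $c>0$ such that, for all large $k$, at least
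\[
c\,\dim V_{k\lambda}
\]
eigenvalues of $X$ in $V_{k\lambda}$, counted with multiplicity, are not algebraic numbers of degree at most $D$.

In particular, every Hermitian element of $\mathcal{Z}(G,H)$ of bounded spectral degree is a polynomial in the Casimirs.
\end{theorem}

\begin{theorem}\label{Higher}
Let $(G,H)$ be one of the following pairs:
\begin{enumerate}[(a)]
\item $(K^n,\mathrm{diag}\,K)$ with $n\geq2$, where $K$ is $SU(3)$ or a compact connected simple group of rank at least three;
\item $(SU(n),SO(n))$ with $n=3$ or $n\geq5$;
\item $(SU(2n),Sp(n))$ with $n\geq3$.
\end{enumerate}
There are multiplicity spaces of arbitrarily large dimension on which all Hermitian elements of $\mathcal{Z}(G,H)$ of bounded spectral degree act as scalars. Hence no labelling set consists of elements of bounded spectral degree.
\end{theorem}

The number and the orders of the operators are unrestricted. Both theorems are proven in Section \ref{quantum}. We first illustrate them.

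\begin{example}\label{exRacah} \textit{The Racah algebra.}
For $K=SU(2)$ the conclusion of Theorem \ref{Higher} fails, since $C_{[2]},\dots,C_{[n-1]}$ form a labelling set with rational eigenvalues. For $n=3$ the classical phase space consists of three vectors $J_1,J_2,J_3$ modulo rotations. With $x=J_1\cdot J_2$, $y=J_2\cdot J_3$ and $z=\det(J_1,J_2,J_3)$ it lies on the surface
\[
z^2=-2xy(x+y)+\text{terms of lower degree},
\]
a deformed $D_4$ singularity. The level curves of $x$ are conics, and the action variable $|J_1+J_2|$ is an algebraic function of $x$. Its quantization is formula \eqref{kappa}.
\end{example}

\begin{example} \textit{The cubic label of $SU(3)$.}
Let $X$ be the symmetrization of $x=\tr A^2B$. For $SU(3)\supset SO(3)$ this is, up to a factor and Casimirs, the operator of Bargmann and Moshinsky \cite{BM}. By \eqref{E6} the level curves of $x$ are now elliptic. Theorem \ref{MainTheorem} says that the eigenvalues of $X$ have unbounded degree. It also says that this cannot be repaired by forming any Hermitian noncommutative polynomial in $X$ and the quartic label, even with coefficients that depend on the Casimirs.
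\end{example}

\section{Transcendence of the action}\label{classical}

Throughout this section $(G,H)$ is a basic pair, and $f\in\C[\g^*]^H$ is real and not in $\mathcal{P}$.

\subsection{The reduced phase space}\label{reduced}
In the basis of Lemma \ref{invariants}, some monomial other than $1$ occurs in $f$ with a coefficient $\chi\in\mathcal{P}\setminus\{0\}$. The points of $\g^*$ with finite stabilizer in $H$ and $\chi\neq0$ form a non-empty Zariski open set. For regular $\lambda$ outside a proper algebraic subset, this set meets the complex orbit of $\lambda$. It then also meets the real orbit $M$, which is Zariski dense in the complex one. Fix such a $\lambda$. The dimension of $M$ is $2N$, with $N=6$ in the first case and $N=3$ in the second.

The moment map $\mu:M\to\h^*$ is a submersion at points with finite stabilizer. By Sard's theorem its image contains a regular value $\nu$ that is regular in $\h^*$ and for which $\chi\neq0$. The space
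\[
\Sigma:=\mu^{-1}(H\cdot\nu)/H
\]
is a compact symplectic orbifold of dimension $2N-\dim H-\operatorname{rank}H=2$.

Let $S$ be the surface with the Casimir values of $(\lambda,\nu)$. The function $f$ is not constant on $S$. Invariant polynomials separate the orbits of a compact group, so $(x,y,z)$ embeds $\Sigma$ in $S$. The map $(x,y):\Sigma\to\R^2$ is therefore at most two-to-one, and has rank two on a dense open set. This has two consequences. First, every non-empty open subset of $\Sigma$ is Zariski dense in $S$, so $f$ is not constant on it. Second, $\{x,y\}$ is a \emph{non-zero} multiple of $z$, so $\omega$ restricts to a non-zero constant multiple of the symplectic form of $\Sigma$.

For all but finitely many real $E$, the set $\{f=E\}\subset\Sigma$ is a finite union of periodic orbits of the Hamiltonian flow of $f$, which we call ovals. They form finitely many analytic families. The \emph{action} of a family is a primitive, with respect to $E$, of its period $T(E)$.

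\begin{theorem}\label{Newton}
The action of at least one family of ovals is not an algebraic function of $E$.
\end{theorem}

The period is the integral of $\eta_E:=\omega/df$ over the oval, up to a constant factor. We first study $\eta_E$ on the complex curve $\{f=E\}\subset S$.

\subsection{The form $\eta_E$ at infinity}
Let $\widetilde S\to S$ be the minimal resolution. Choose a smooth surface $\overline S$ that contains $\widetilde S$ as a dense open subset, and on which $f$ extends to a projective morphism $\overline S\to\C$.

\begin{lemma}\label{holomorphic}
For all but finitely many $E\in\C$, the form $\eta_E$ is holomorphic on the compact curve $\{f=E\}\subset\overline S$.
\end{lemma}
\begin{proof}
The exceptional curves of $\widetilde S$ lie in fibres of $f$. It is thus enough to show that $\omega$ has no pole along a curve $\Delta\subset\overline S\setminus\widetilde S$ on which $f$ is not constant. Near a general point of $\Delta$ take coordinates $(\tau,E)$, with $E=f$ and $\Delta=\{\tau=0\}$. At least one of $x,y$ has a pole along $\Delta$. Write
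\[
x=s^{-3}\tilde x,\qquad y=s^{-4}\tilde y,\qquad z=s^{-6}\tilde z .
\]
We normalize $\tilde x=1$ if the pole order of $x$ divided by $3$ is at least that of $y$ divided by $4$, and $\tilde y=1$ otherwise. Pass to a root of $\tau$, which cannot remove a pole of $\omega$, and multiply the new coordinate by a unit. We may then assume that $s=\tau^p$ with $p\geq1$, and that $\tilde x,\tilde y,\tilde z$ are holomorphic in $(\tau,E)$.

These functions take values in the surface $\tilde z^2=a\tilde y^3+b\tilde x^4+s(\cdots)$, with $\tilde x=1$ or $\tilde y=1$. Its curve $s=0$ is respectively
\[
C:\ \tilde z^2=a\tilde y^3+b\qquad\text{or}\qquad C:\ \tilde z^2=a+b\tilde x^4 .
\]
As $ab\neq0$, the curve $C$ is smooth. Near any of its points the surface therefore has coordinates $(s,u)$. Since $3+4-6=1$, we have
\begin{equation}\label{omega}
\omega=s^{-2}\,\psi(s,u)\,ds\wedge du
\end{equation}
with $\psi$ holomorphic.

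Let $\ell\geq1$ be the weight of $f$ on $S$, read off in the basis of Lemma \ref{invariants}. Then $f=s^{-\ell}g$, where $g$ is regular and $g|_C\neq0$. We count the zeros of $g|_C$ by counting its poles at infinity. On the first curve $\tilde y$ and $\tilde z$ have $2$ and $3$ poles, so there are at most $\ell/2$ zeros. On the second curve $\tilde x$ and $\tilde z$ have $2$ and $4$ poles, so there are at most $2\ell/3$ zeros. In both cases each zero has multiplicity
\begin{equation}\label{key}
m<\ell .
\end{equation}

We have $g=Es^\ell$. Hence the set $\tau=0$ maps to one zero of $g|_C$, say $u=0$, of multiplicity $m$. By Weierstrass preparation, $g$ is a unit times $\prod_{i=1}^m(u-u_i(s))$. So $u(\tau,E)$ lies within $O(|s|^{\ell/m})$ of one of the $m$ points $u_i(s)$, uniformly for $E$ in a small disc. For fixed $\tau$ the image of this disc is connected, and therefore has diameter $O(|s|^{\ell/m})$. Cauchy's inequality gives $\partial_Eu=O(|s|^{\ell/m})$ on a smaller disc. Formula \eqref{omega} now yields
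\[
\omega=O\big(|\tau|^{\,p(\ell/m-1)-1}\big)\,d\tau\wedge dE .
\]
By \eqref{key} the exponent is greater than $-1$, so there is no pole.
\end{proof}

This is the step that fails for the Racah algebra. In Example \ref{exRacah} the weights are $2,2,3$. The function $y$ has weight two and a double zero on the curve $\tilde z^2=-2\tilde y(1+\tilde y)$, so \eqref{key} becomes an equality.

\subsection{Proof of Theorem \ref{Newton}}
\begin{proof}
Suppose that all actions are algebraic. We will show that $\Sigma$ has area zero.

Choose a finite set $\Xi\subset\C$ outside of which $f:\overline S\to\C$ is smooth, its fibres miss the exceptional curves, and Lemma \ref{holomorphic} applies. We include in $\Xi$ the critical values of $f$ on $\Sigma$ and its values at the orbifold points. The real points of $\Xi$ cut $\R$ into intervals $J$. For $E\in J$ let $\gamma_J$ be the union of the ovals, oriented by the flow, and let $T_J(E)$ be the sum of their periods. On the two unbounded intervals $T_J=0$, and
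\begin{equation}\label{area}
\operatorname{area}(\Sigma)=\sum_J\int_JT_J(E)\,dE .
\end{equation}

Fix a base point in a thin strip above the real axis that does not meet $\Xi$. We transport all cycles and functions to it inside the strip. The group $\Gamma=\pi_1(\C\setminus\Xi)$ acts on the first homology $\mathbb{V}$ of the compact fibre, taken with complex coefficients. By Lemma \ref{holomorphic}, integration of $\eta_E$ is a well defined $\Gamma$-equivariant map $\Pi$ from $\mathbb{V}$ to the germs of holomorphic functions. We normalize it so that $\Pi(\gamma_J)=T_J$.

\emph{Step 1: only finite monodromy contributes.} The $\Gamma$-module $\mathbb{V}$ is semisimple \cite[Th\'eor\`eme 4.2.6]{De}. Write $\mathbb{V}=\mathbb{V}_0\oplus\mathbb{V}_1$, where $\mathbb{V}_0$ is the sum of the simple submodules on which $\Gamma$ acts through a finite group. Decompose $\gamma_J=\gamma_J^0+\gamma_J^1$ accordingly. The function $T_J$ is algebraic, so $\Pi(\gamma_J^1)=T_J-\Pi(\gamma_J^0)$ has a finite orbit. The span of this orbit is a quotient of a submodule of $\mathbb{V}_1$ on which $\Gamma$ acts through a finite group. It is therefore zero, and
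\[
T_J=\Pi(\gamma_J^0).
\]

\emph{Step 2: the jump of the period.} Let $E_0\in\Xi$ be real, with adjacent intervals $J_-$ and $J_+$. Let $t\in\Gamma$ be the loop around $E_0$, and let $\mathbb{D}$ be a small disc centred at $E_0$. The two systems of ovals at $E_0\pm\varepsilon$ together bound the part of $\Sigma$ where $|f-E_0|\leq\varepsilon$. Hence $\gamma_{J_+}-\gamma_{J_-}$ is homologous to zero in the part of $S$ over $\mathbb{D}$. Resolving a rational double point inserts a tree of rational curves, which does not change $H_1$. So the cycle is also homologous to zero in the part $\overline S_{\mathbb{D}}$ of $\overline S$ over $\mathbb{D}$.

By the local invariant cycle theorem \cite[6.2.9]{BBD}, every $t$-invariant class in $H^1$ of the fibre is the restriction of a class on $\overline S_{\mathbb{D}}$. Thus $\gamma_{J_+}-\gamma_{J_-}$ is annihilated by all invariant classes, which means that it lies in $(t-1)\mathbb{V}$. Projecting to $\mathbb{V}_0$ and using Step 1, we obtain
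\begin{equation}\label{jump}
\sum_{i=0}^{r-1}t^i\,(T_{J_+}-T_{J_-})=0
\end{equation}
whenever $t^r$ acts trivially on $\mathbb{V}_0$.

\emph{Step 3: a continuous primitive.} Let $\mathcal{A}$ be the span of the constants and of all analytic continuations of the primitives of the $T_J$. These functions are algebraic, so $\mathcal{A}$ is finite-dimensional and $\Gamma$ acts on it through a finite group. By Maschke's theorem, differentiation on $\mathcal{A}$ has a $\Gamma$-equivariant linear right inverse $\iota$, defined on its image. Put $R_J:=\iota(T_J)$. This is a primitive of $T_J$, and it vanishes for the unbounded intervals. It has finite limits at the ends of $J$, because $T_J$ is integrable.

At $E_0$ the algebraic function $R_{J_+}-R_{J_-}$ therefore has a Puiseux series without negative powers. Its constant term is $R_{J_+}(E_0)-R_{J_-}(E_0)$, and it is unchanged by $t$. Applying $\iota$ to \eqref{jump} shows that this constant term is zero. Hence the functions $R_J$ agree at all real points of $\Xi$, and the sum \eqref{area} telescopes to zero. This is a contradiction.
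\end{proof}

\section{The eigenvalues}\label{quantum}

\subsection{Algebraic numbers near a curve}
The next lemma uses the auxiliary polynomial method of transcendence theory. It is close to the arguments of \cite{BP,Wi}, except that the points only lie near a curve, and the curve varies.

\begin{lemma}\label{diophantine}
For all integers $D,\rho\geq1$ there is an integer $\delta$ with the following property. Let $L\geq1$, and let $k$ run through an infinite set of positive integers. Let $\varphi_k$ be smooth real functions on a fixed interval around $0$ that converge in $C^\infty$ to $\varphi$. Suppose that
\[
\alpha_{k,j}=\varphi_k(j/k)+O(k^{-\infty}),\qquad 0\leq j<L,
\]
where $\alpha_{k,j}$ is algebraic of degree at most $D$, its conjugates are at most $k^\rho$ in modulus, and $q_k\alpha_{k,j}$ is an algebraic integer for some integer $1\leq q_k\leq k^\rho$. Then there is a non-zero real polynomial $Q$, of degree less than $\delta$ in each variable, such that
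\[
Q(u,\varphi(u))=O(u^L)\qquad(u\to0).
\]
\end{lemma}
\begin{proof}
Let $\delta$ be a multiple of $2D+2$ with $\delta>4D(D+1)(2\rho+1)$. Put
\[
R:=\frac{\delta^2}{2D+2},\qquad h:=k^{R/(2D+2)} .
\]
There are at least $h^{\delta^2}=k^{R^2}$ polynomials $Q$ of degree less than $\delta$ in each variable with integer coefficients in $[0,h]$. The Taylor coefficients $c_0,\dots,c_{R-1}$ of $Q(u,\varphi_k(u))$ at $0$ are $O(h)$. Divide the range of $c_i$ into intervals of length $hk^{i-R}$. This produces $O(k^{R(R+1)/2})$ boxes, so for large $k$ two polynomials fall in the same box. Their difference $Q_k$ is non-zero, has integer coefficients bounded by $h$, and satisfies $|c_i|\leq hk^{i-R}$. Taylor's formula gives
\[
Q_k(j/k,\alpha_{k,j})=O(hk^{-R}),\qquad 0\leq j<L .
\]
The number $(kq_k)^\delta Q_k(j/k,\alpha_{k,j})$ is an algebraic integer of degree at most $D$. It is $O(hk^{(\rho+1)\delta-R})$, and its conjugates are $O(hk^{(2\rho+1)\delta})$. Its norm is therefore
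\[
O\big(h^Dk^{(2\rho+1)\delta D-R}\big).
\]
This tends to zero, because $h^D\leq k^{R/2}$ and $(2\rho+1)\delta D<R/2$. So $Q_k(j/k,\alpha_{k,j})=0$ for $0\leq j<L$ and large $k$.

Divide $Q_k$ by its largest coefficient in modulus, and pass to a subsequence along which it converges to some $Q\neq0$. The normalized function $Q_k(u,\varphi_k(u))$ is $O(k^{-\infty})$ at the $L$ points $j/k$. Its divided differences of order less than $L$ at these points thus tend to zero. Their limits are the first $L$ Taylor coefficients of $Q(u,\varphi(u))$.
\end{proof}

\subsection{Proof of the main Theorem}
\begin{proof}
Let $X$ have order $d$. Choose a Hermitian $X_0\in\mathcal{C}(G,H)$ for which the order $d'$ of $X-X_0$ is minimal. The symbol $f$ of $X-X_0$ is real and $H$-invariant, and by minimality $f\notin\mathcal{P}$. Choose $\lambda$, $M$, $\nu$ and $\Sigma$ as in Section \ref{reduced}. By Theorem \ref{Newton} we can fix a family of ovals whose action is not algebraic. By analyticity it is not algebraic on any subinterval.

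\emph{Step 1: an integrable system.} The Gelfand--Tsetlin subalgebra of $\U(\h)$ belongs to the chain $U(1)\subset U(2)\subset SU(3)$, respectively $SO(2)\subset SO(3)$. It has $N-1$ commuting Hermitian generators, among them the Casimirs of $H$. Their symbols are the symmetric functions of the Gelfand--Tsetlin variables $w=(w_1,\dots,w_{N-1})$. In the first case these are the independent eigenvalues of the upper left corners of $\mu$. In the second case they are the length and one component of $\mu$. Where the Gelfand--Tsetlin inequalities are strict, the $w_i$ are smooth and independent, and are related to the symbols by a local diffeomorphism. Their Hamiltonian flows preserve the $H$-orbits and are periodic with constant periods \cite{GS}.

Fix a value $w^0$ at which the inequalities are strict and whose top row is $\nu$. Let $\Lambda$ be a component of a fibre of $(w,f)$ with $w=w^0$ that lies over an oval of our family. The map $\mu$ is a submersion along $\Lambda$, and the flow of $f$ moves the points of the oval. So the differential of $(w,f)$ has rank $N$ on $\Lambda$. We apply Proposition \ref{BS} to the Gelfand--Tsetlin generators and $X-X_0$, each divided by the appropriate power of $k$. Let $\Psi(\cdot,k)\sim\Psi_0+k^{-1}\Psi_1+\cdots$ be the last component of $\Phi$, so that $f=\Psi_0\circ\mathbf{a}$.

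For $m\in\Z^N\cap kW$ choose a joint eigenvector as in Proposition \ref{BS}(ii). It lies in an $H$-isotypic component, of highest weight $\nu(m)$ say. It is hence an eigenvector of $X_0$ and of $X$. Call the eigenvalue of $X$ on it $e(m)$.

\emph{Step 2: a transcendental direction.} The flows of the $w_i$ have constant periods. So each $w_i$ is an affine function of $\mathbf{a}$, and its linear part is a multiple of an integer form. The common kernel of these linear parts is spanned by a primitive vector $v\in\Z^N$. Choose an integer linear form $I$ in $\mathbf{a}$ with $I(v)=1$. Then $(w,I)$ are affine coordinates on $W$, and $\partial_I$ is the derivative along $v$.

The flow of $f$ is a combination of the flows of the $w_i$, which are trivial on $\Sigma$, and the $2\pi$-periodic flow of $I$, taken with speed $\partial_I\Psi_0$. Consequently $2\pi/|\partial_I\Psi_0|$ is an integer multiple of the period $T(E)$ of the oval. By continuity this integer is locally constant. On the line $w=w^0$, the coordinate $I$ is therefore a non-constant affine function of the action of our family. For $\mathbf{b}\in W$ define
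\[
\varphi^{\mathbf{b}}(u):=\Psi_0(\mathbf{b}+uv)-\Psi_0(\mathbf{b}).
\]
We have shown that $\varphi^{\mathbf{b}}$ is analytic and not algebraic for $\mathbf{b}=\mathbf{a}(\Lambda)$.

\emph{Step 3: the direction $v$ stays in one multiplicity space.} The normalized eigenvalues of the Casimirs of $H$ are polynomials in $\nu(m)/k$ and $1/k$. They determine the highest weight, and the point $\nu$ is regular. After shrinking $W$, the implicit function theorem gives
\[
\nu(m)=k\,\nu_0(m/k)+\nu_1(m/k)+O(1/k)
\]
with $\nu_0,\nu_1$ smooth. Here $\nu_0$ is the top row of $w$, which is constant along $v$. Hence $\nu(m+v)-\nu(m)=O(1/k)$. This difference lies in the weight lattice, so it vanishes for large $k$. In particular $X_0$ has the same eigenvalue at $m$ and at $m+v$. For bounded $j$ we obtain
\begin{equation}\label{differences}
k^{-d'}\big(e(m+jv)-e(m)\big)=\Psi\Big(\frac mk+\frac jk\,v,\,k\Big)-\Psi\Big(\frac mk,\,k\Big)+O(k^{-\infty}).
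\end{equation}

\emph{Step 4: the degrees.} Fix $D$, and let $\delta$ be given by Lemma \ref{diophantine} for the parameters $D^2$ and $\rho=d+1$. Let $\mathbf{b}=\mathbf{a}(\Lambda)$. The polynomials $Q$ of degree less than $\delta$ in each variable with $Q(u,\varphi^{\mathbf{b}}(u))=O(u^L)$ form a chain of finite-dimensional spaces, decreasing in $L$. By Step 2 their intersection is zero, so one of them is zero. Fix such an $L$. The vanishing of this space is an open condition on finitely many derivatives of $\varphi^{\mathbf{b}}$. It therefore holds for all $\mathbf{b}$ in a closed ball $W'\subset W$ around $\mathbf{a}(\Lambda)$.

We claim that, for large $k$ and every $m\in\Z^N\cap kW'$, one of the numbers
\[
e(m),\ e(m+v),\ \dots,\ e(m+(L-1)v)
\]
is not algebraic of degree at most $D$. Otherwise there are counterexamples $m_k$ for infinitely many $k$, and we may assume that $m_k/k\to\mathbf{b}\in W'$. Let $\alpha_{k,j}$ be the left-hand side of \eqref{differences} for $m=m_k$. It has degree at most $D^2$. By Lemma \ref{height} it satisfies the remaining arithmetic hypotheses of Lemma \ref{diophantine} for large $k$, with $q_k=qk^{d'}$. The right-hand side of \eqref{differences} is $\varphi_k(j/k)+O(k^{-\infty})$, with $\varphi_k\to\varphi^{\mathbf{b}}$ in $C^\infty$. Lemma \ref{diophantine} then contradicts the choice of $L$ and $W'$. This proves the claim.

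The map $\Phi_0$ is a local diffeomorphism. After shrinking $W$, distinct points $m$ thus give distinct joint eigenvalues for large $k$. By the claim, the number of eigenvalues of $X$ that are not algebraic of degree at most $D$ is at least a positive multiple of $k^N$. Since $\dim V_{k\lambda}=O(k^N)$, Theorem \ref{MainTheorem} follows.
\end{proof}

\subsection{Groups of higher rank}\label{descent}
We reduce Theorem \ref{Higher} to the basic pairs by restricting to extremal subspaces. For a Hermitian element $\xi\in\h$ let $G_\xi$ and $H_\xi$ be its centralizers in $G$ and $H$. Both are connected.

\begin{lemma}\label{Levi}
If $(G_\xi,H_\xi)$ is a basic pair for some $\xi$, then the conclusion of Theorem \ref{Higher} holds for $(G,H)$.
\end{lemma}
\begin{proof}
Write $\g=\mathfrak{u}^-\oplus\g_\xi\oplus\mathfrak{u}$ according to the sign of $\operatorname{ad}\xi$, and choose positive roots for $G$ and $H$ compatibly. Every $X\in\mathcal{Z}(G,H)$ commutes with $\xi$. It therefore has a unique decomposition
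\[
X=X_\xi+X',\qquad X_\xi\in\U(\g_\xi),\quad X'\in\mathfrak{u}^-\U(\g)\mathfrak{u}.
\]
This decomposition is preserved by $H_\xi$ and by taking adjoints. So $X_\xi\in\mathcal{Z}(G_\xi,H_\xi)$, and $X_\xi$ is Hermitian if $X$ is.

Let $V_\lambda^\xi\subset V_\lambda$ be the eigenspace of the largest eigenvalue of $\xi$. It is the irreducible $G_\xi$-module of highest weight $\lambda$, and $X$ acts on it as $X_\xi$. Suppose that $X$ is Hermitian of bounded spectral degree. The dominant weights of $G$ are Zariski dense and closed under taking multiples, so Theorem \ref{MainTheorem} gives $X_\xi\in\mathcal{C}(G_\xi,H_\xi)$. Hence $X$ is a scalar on every $H_\xi$-multiplicity space of $V_\lambda^\xi$.

The highest weight vectors of $H_\xi$ in $V_\lambda^\xi$ are exactly the highest weight vectors of $H$ in $V_\lambda$ on which $\xi$ takes its largest value. These spaces are therefore multiplicity spaces of $(G,H)$. Their dimensions are unbounded. Indeed, for regular $\lambda$ the dimension of $V_{k\lambda}^\xi$ grows like $k^N$, while the dimensions of the inequivalent $H_\xi$-modules occurring in it add up to $O(k^{N-1})$.
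\end{proof}

\begin{proof}[Proof of Theorem \ref{Higher}]
In case (a) the Dynkin diagram of $K$ has two nodes joined by a simple edge. Take $\xi$ in the Cartan subalgebra, vanishing on these two simple roots and positive on the others. For $n=2$ the pair $(G_\xi,H_\xi)$ is then basic. For $n>2$ take the trivial representation in the last $n-2$ factors. An element of $\mathcal{Z}(K^n,K)$ then acts through its image in $\mathcal{Z}(K^2,K)$ under the counits. This map preserves being Hermitian and having bounded spectral degree, so the case $n=2$ applies.

In case (b) with $n$ odd, choose $\xi$ such that $0$ is a triple eigenvalue on $\C^n$ and all other eigenvalues are simple. The derived algebras of $\g_\xi$ and $\h_\xi$ are $\mathfrak{sl}_3$ and $\mathfrak{so}_3$. In case (b) with $n$ even, and in case (c), choose $\xi$ with triple eigenvalues $\pm1$ and all other eigenvalues simple and non-zero. The derived algebras are $\mathfrak{sl}_3\oplus\mathfrak{sl}_3$ and $\mathfrak{sl}_3$, embedded by $A\mapsto(A,-A^T)$. An automorphism of the second summand turns this into the diagonal embedding. In each case Lemma \ref{Levi} applies.
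\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} V. I. Arnold and V. A. Vasil'ev, Newton's Principia read 300 years later, \emph{Notices Amer. Math. Soc.} 36 (1989), 1148--1154.

\bibitem{ADS} H. Aslaksen, V. Drensky and L. Sadikova, Defining relations of invariants of two $3\times3$ matrices, \emph{J. Algebra} 298 (2006), 41--57.

\bibitem{BM} V. Bargmann and M. Moshinsky, Group theory of harmonic oscillators II, \emph{Nuclear Phys.} 23 (1961), 177--199.

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, \emph{Ast\'erisque} 100 (1982).

\bibitem{BGL} L. C. Biedenharn, A. Giovannini and J. D. Louck, Canonical definition of Wigner coefficients in $U_n$, \emph{J. Math. Phys.} 8 (1967), 691--700.

\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, \emph{Duke Math. J.} 59 (1989), 337--357.

\bibitem{BMS} M. Bordemann, E. Meinrenken and M. Schlichenmaier, Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits, \emph{Comm. Math. Phys.} 165 (1994), 281--296.

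\bibitem{Ch} L. Charles, Quasimodes and Bohr--Sommerfeld conditions for the Toeplitz operators, \emph{Comm. Partial Differential Equations} 28 (2003), 1527--1566.

\bibitem{CGPV} N. Cramp\'e, J. Gaboriaud, L. Poulain d'Andecy and L. Vinet, Racah algebras, the centralizer $Z_n(\mathfrak{sl}_2)$ and its Hilbert--Poincar\'e series, arXiv:2105.01086.

\bibitem{CPV1} N. Cramp\'e, L. Poulain d'Andecy and L. Vinet, A Calabi--Yau algebra with $E_6$ symmetry and the Clebsch--Gordan series of $\mathfrak{sl}_3$, \emph{J. Lie Theory} 31 (2021), 1085--1112.

\bibitem{CPV2} N. Cramp\'e, L. Poulain d'Andecy and L. Vinet, The missing label of $\mathfrak{su}_3$ and its symmetry, \emph{Comm. Math. Phys.} 400 (2023), 179--213.

\bibitem{DGVV} H. De Bie, V. X. Genest, W. van de Vijver and L. Vinet, A higher rank Racah algebra and the $\mathbb{Z}_2^n$ Laplace--Dunkl operator, \emph{J. Phys. A} 51 (2018), 025203.

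\bibitem{DV} H. De Bie and W. van de Vijver, A discrete realization of the higher rank Racah algebra, arXiv:1808.10520.

\bibitem{De} P. Deligne, Th\'eorie de Hodge II, \emph{Publ. Math. IH\'ES} 40 (1971), 5--57.

\bibitem{ELOR} P. Etingof, S. Loktev, A. Oblomkov and L. Rybnikov, A Lie-theoretic construction of spherical symplectic reflection algebras, \emph{Transform. Groups} 13 (2008), 541--556.

\bibitem{Ga} L. Gavrilov, Isochronicity of plane polynomial Hamiltonian systems, \emph{Nonlinearity} 10 (1997), 433--448.

\bibitem{GI} J. S. Geronimo and P. Iliev, Bispectrality of multivariable Racah--Wilson polynomials, \emph{Constr. Approx.} 31 (2010), 417--457.

\bibitem{GS} V. Guillemin and S. Sternberg, The Gelfand--Cetlin system and quantization of the complex flag manifolds, \emph{J. Funct. Anal.} 52 (1983), 106--128.

\bibitem{JMPW} B. R. Judd, W. Miller, J. Patera and P. Winternitz, Complete sets of commuting operators and $O(3)$ scalars in the enveloping algebra of $SU(3)$, \emph{J. Math. Phys.} 15 (1974), 1787--1799.

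\bibitem{Pr} C. Procesi, The invariant theory of $n\times n$ matrices, \emph{Adv. Math.} 19 (1976), 306--381.

\bibitem{Ra} G. Racah, Lectures on Lie groups, in \emph{Group Theoretical Concepts and Methods in Elementary Particle Physics} (Istanbul, 1962), Gordon and Breach, 1964.

\bibitem{Te} Y. Teranishi, The ring of invariants of matrices, \emph{Nagoya Math. J.} 104 (1986), 149--161.

\bibitem{Tr} M. V. Tratnik, Some multivariable orthogonal polynomials of the Askey tableau---discrete families, \emph{J. Math. Phys.} 32 (1991), 2337--2342.

\bibitem{Wi} A. J. Wilkie, Rational points on definable sets, in \emph{O-minimality and Diophantine Geometry}, London Math. Soc. Lecture Note Ser. 421, Cambridge Univ. Press, 2015.

\end{thebibliography}

\end{document}
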